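# Exact and efficient inference in randomized experiments when the outcomes have infinite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** With heavy-tailed outcomes, the Wald interval for the sample average treatment effect can undercover. Its limiting coverage depends on the pairing of the two potential outcomes, which the data cannot reveal. We show that this dependence can be removed. For units drawn from a law with Pareto-type tails of unknown index $\gamma\in(0,2)$, we construct an interval whose coverage, over the draw of the units and the assignment, converges to the nominal level for every pairing and every allocation. No valid interval is asymptotically shorter. The efficiency bound is the stable law of the total of the missing outcomes, and the difference in means generally misses it: with equal arms and a constant effect, its limiting error is twice as large. The interval is uniformly valid across the boundaries of finite variance and finite mean, and it reduces to the Wald interval for light tails. Exactness for every pairing is special to heavy tails, since no root-$N$ interval has it for normal outcomes.

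## 1 Introduction

Inference on the sample average treatment effect has been conservative since Neyman (1923). The variance of the difference in means involves the joint law of the two potential outcomes, so it can only be bounded (Aronow, Green and Lee, 2014). Heavy tails appear to make matters worse. Chen, Kiesel and Woody (2026), hereafter CKW, showed that when a few units dominate, the pairing changes the shape of the limit law of the studentized statistic, and the coverage can drop to the share of the smaller arm. In their simulations with tail index $1.2$ and independent errors, even the coverage averaged over populations is below $0.89$ at the nominal level $0.95$. They left open the construction of a valid interval.

Earlier remedies address other estimands. For a population mean with infinite variance, the bootstrap fails (Athreya, 1987), but subsampling and fitted stable approximations are available (Hall and Jing, 1998; Romano and Wolf, 1999). Peng (2001) and Johansson (2003) estimate such a mean by combining the central observations with a fitted Pareto tail. Taddy, Lopes and Gardner (2016) apply this idea to experiments, and Müller (2018, 2020) uses it to refine the normal approximation. Athey et al. (2023) gain precision by modelling the treatment effect. Under finite variance, the pairing can be avoided by targeting the effect on the treated (Robins, 1988; Sekhon and Shem-Tov, 2021). Zhang and Richardson (2025) study intervals for a single unit's effect that are valid for all pairings. None of these works gives an interval or an efficiency bound for the sample average effect under infinite variance.

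This article gives both. One explicit interval is asymptotically valid uniformly over a class containing laws with finite variance, infinite variance and infinite mean (Theorem 3.1). For tail index below two, its coverage is asymptotically exact for every pairing (Theorem 3.2), also after adjustment for covariates whose leverage does not vanish (Corollary 3.3). Its length is the smallest possible, including the constant (Theorem 4.1). The error of the difference in means is asymptotically the efficient error plus independent noise, provided that the two outcomes of a dominant unit do not have opposite signs (Proposition 4.2). Section 5 shows that exactness is impossible for normal outcomes, and that neither the averaging over populations nor a rate condition on the tails can be dropped.

The construction imputes the missing outcomes, as in Rubin (1978). The fitted tail, and the fact that it locates a heavy-tailed mean more precisely than the sample mean does, come from Peng and Johansson. The separate treatment of extreme and central terms goes back at least to Csörgő, Haeusler and Mason (1988). The new point is that this extra precision eliminates Neyman's identification problem.

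## 2 Setup

### 2.1 Populations and the design

The population is $\Pi_N=\{(Y_i(1),Y_i(0)):i\le N\}$, and the estimand is
$$\tau_N=\frac1N\sum_{i=1}^N\{Y_i(1)-Y_i(0)\}.$$
It is defined even if the outcomes have no mean.

**Assumption 1 (Sampling and randomization).** The $N$ pairs are independent with a common law, which may change with $N$. Independently of them, the treatment indicators $Z_i$ select a uniformly random set of $N_1$ units. Also, $N_0=N-N_1$ and $N_1/N\to\pi\in(0,1)$.

We observe $Z_i$ and $Y_i=Y_i(Z_i)$. A *pairing* is any joint law of $(Y(1),Y(0))$ with the given marginals. Unless conditioned on $\Pi_N$, probabilities refer to both the population and the assignment. Fix $\alpha\in(0,1)$. Let $\widehat\tau$ be the difference in means and $\widehat V$ the Neyman variance estimator, that is, the sum over the arms of the sample variance divided by the arm size. The Wald interval is $\widehat\tau\pm\Phi^{-1}(1-\alpha/2)\widehat V^{1/2}$.

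### 2.2 An exact decomposition

Write $N\tau_N=T^{\rm obs}+T^{\rm mis}$, where
$$T^{\rm obs}=\sum_{Z_i=1}Y_i(1)-\sum_{Z_i=0}Y_i(0),\qquad T^{\rm mis}=\sum_{Z_i=0}Y_i(1)-\sum_{Z_i=1}Y_i(0).$$

**Proposition 2.1.** Under Assumption 1, neither the law of the data nor the law of $T^{\rm mis}$ depends on the pairing. Under the independent pairing, $T^{\rm mis}$ is independent of the data.

Indeed, given the assignment, each of the two involves one outcome from each of $N$ independent units, and they involve disjoint sets of outcomes. The conditional law of $T^{\rm mis}$ is the same for all assignments.

If the marginals were known, a prediction interval for $T^{\rm mis}$ would therefore give an exact interval for $\tau_N$. The pairing enters only because the law of $T^{\rm mis}$ must be estimated from the same units. With finite variance, this estimation error is as large as the spread of $T^{\rm mis}$. With infinite variance, it can be made negligible.

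### 2.3 The imputation interval

Index the four tails by $j=(z,s)$, with $z\in\{0,1\}$ and $s=\pm1$. Let
$$W_j=\max\{sY(z),0\},\qquad \sigma_j=s(2z-1),\qquad n_j=N_z,\qquad m_j=N-N_z.$$
Choose an integer $k=k_N$. Let $W_{j,(1)}\ge W_{j,(2)}\ge\cdots$ be the $n_j$ observed values of $W_j$. Define the threshold and the capped estimator of Hill (1975) by
$$\widehat u_j=W_{j,(k+1)},\qquad \widehat\xi_j=\min\Big\{\frac1k\sum_{l\le k}\log\frac{W_{j,(l)}}{\widehat u_j},\ \log k\Big\},$$
with $\widehat\xi_j=0$ if $\widehat u_j=0$.

Clip the observed outcomes of arm $z$ to $[-\widehat u_{z,-},\widehat u_{z,+}]$. Let $\widetilde Y_z$ and $\widetilde s_z^{\,2}$ be the mean and sample variance of the clipped values, and put
$$\widehat H=N_0\widetilde Y_1-N_1\widetilde Y_0,\qquad \widehat v^{\,2}=N^2\big(\widetilde s_1^{\,2}/N_1+\widetilde s_0^{\,2}/N_0\big).$$
The missing excesses over the thresholds are simulated by
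$$R^*=\sum_j\sigma_j\widehat u_j\sum_{l=1}^{P_j}\big(V_{jl}^{-\widehat\xi_j}-1\big),$$
where $P_j$ is Poisson with mean $km_j/n_j$ and the $V_{jl}$ are uniform on $(0,1)$. Let $g$ be standard normal. These auxiliary variables are independent of each other and of the data.

For $\theta\in[0,1]$, consider the conditional law, given the data, of
$$N^{-1}\big(T^{\rm obs}+\widehat H+R^*+\theta\,\widehat v\,g\big).\tag{2.1}$$
The *imputation interval* $\widehat I_N$ is the smallest closed interval that contains, for every $\theta$, all shortest closed intervals of probability at least $1-\alpha$ under this law. The range of $\theta$ allows for the unknown pairing of the clipped outcomes. The *imputation estimator* $\widehat\tau^{\,\rm imp}$ is a conditional median of (2.1) at $\theta=0$.

### 2.4 The tail condition

Let $q_j(t)=\inf\{x\ge0:N\,\mathbb P(W_j>x)\le t\}$. Let $\overline Y(z)$ be $Y(z)$ clipped to $[-q_{z,-}(1),q_{z,+}(1)]$, and define the scale
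$$s_N^2=N\{\operatorname{var}\overline Y(1)+\operatorname{var}\overline Y(0)\}.$$

**Condition 1 (Pareto or negligible tails).** We have $k\to\infty$, $k^2/N\to0$ and $s_N>0$. There are $K\ge1$ and $\delta_N\to0$ such that, for all large $N$, each tail $j$ satisfies one of the following.

- **(P)** For some $b_j>0$ and $\xi_j\in[1/K,K]$, which may depend on $N$,
$$\big|\log\{q_j(t)/(b_jt^{-\xi_j})\}\big|\le Kk^{-1/2}\qquad(1/k\le t\le k^2).$$
- **(N)** $k^{2\log k}q_j(1/k)\le\delta_Ns_N$.

The condition concerns the marginals only, and the interval uses none of its constants. The four tails may have different indices.

With $k=\lceil\log N\rceil$, Condition 1 holds for fixed nondegenerate marginals if each tail has a finite moment of order above two, or has upper $p$-quantile
$$cp^{-\xi}(\log1/p)^\beta\{1+O((\log1/p)^{-1/2})\},\qquad c,\xi>0.$$
This covers Pareto, Student, stable, lognormal and bounded outcomes. If each nonzero tail has quantiles $cp^{-\xi}\{1+O(p^\rho)\}$, any diverging $k\le N^{2\rho/(4\rho+1)}$ is allowed.

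## 3 The coverage of the imputation interval

### 3.1 Uniform validity

**Theorem 3.1.** Suppose Assumption 1 and Condition 1 hold. Then
$$\liminf_{N\to\infty}\mathbb P(\tau_N\in\widehat I_N)\ge1-\alpha.$$
If all four tails satisfy (N), the endpoints of $\widehat I_N$ differ from those of the Wald interval by $o_p(\widehat V^{1/2})$.

The proof is in Section S2. Because the law may change with $N$, the bound is uniform over all pairings and over all marginals that satisfy Condition 1 with given $K$ and $\delta_N$. In particular, the tail indices $1/\xi_j$ may drift through two and through one.

### 3.2 Exact coverage for every pairing

**Condition 2 (Infinite variance).** The marginals are fixed. There are $\gamma\in(0,2)$, $a_N\to\infty$ and constants $c_j\ge0$, not all zero, such that $N\,\mathbb P(W_j>a_Nx)\to c_jx^{-\gamma}$ for every $x>0$ and every $j$.

The sampling model in Section 3.2 of CKW is a special case with $1<\gamma<2$. Under Condition 2, Condition 1 holds whenever $k$ diverges slowly enough (Section S5.3).

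Say that a stable law has *tail constants* $C_\pm$ if its Lévy measure gives mass $C_+x^{-\gamma}$ to $(x,\infty)$ and $C_-x^{-\gamma}$ to $(-\infty,-x)$. Let $S$ be stable with median zero and tail constants
$$C_+=(1-\pi)c_{1,+}+\pi c_{0,-},\qquad C_-=(1-\pi)c_{1,-}+\pi c_{0,+}.$$
The stable limit theorem, recalled in Section S1, gives constants $e_N$ depending only on the marginals and the arm sizes such that
$$(T^{\rm mis}-e_N)/a_N\rightsquigarrow S.\tag{3.1}$$
Let $\ell$ be the length of the shortest interval that contains $S$ with probability $1-\alpha$.

**Theorem 3.2.** Suppose Assumption 1 and Conditions 1 and 2 hold. Then, for every sequence of pairings,
$$\mathbb P(\tau_N\in\widehat I_N)\to1-\alpha,\qquad \frac N{a_N}|\widehat I_N|\xrightarrow{p}\ell,\qquad \frac N{a_N}\big(\tau_N-\widehat\tau^{\,\rm imp}\big)\rightsquigarrow S.$$

The proof is in Section S3.1. None of the three limits involves the pairing. The pairs need not be jointly regularly varying, so the theorem also covers cases in which the studentized difference in means has no limit. It requires no balance, symmetry or finite mean.

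### 3.3 Covariates of arbitrary leverage

Suppose $Y_i(z)=\mu_z(X_i)+\varepsilon_i(z)$, where the units are independent and identically distributed and the error pair is independent of $X_i$. For fitted functions $\widehat\mu_z$, apply Section 2.3 to the residuals $Y_i-\widehat\mu_{Z_i}(X_i)$. Then add $N^{-1}\sum_i\{\widehat\mu_1(X_i)-\widehat\mu_0(X_i)\}$ to the interval and to the estimator.

**Corollary 3.3.** Suppose the errors satisfy the hypotheses of Theorem 3.2 with $k=O(\log N)$, and, for some $\delta>0$,
$$\Delta_N=\sum_z\sum_{i\le N}|\widehat\mu_z(X_i)-\mu_z(X_i)|=O_p(a_NN^{-\delta}).$$
Then the conclusions of Theorem 3.2 hold for the adjusted interval and estimator, with $a_N$, $S$ and $\ell$ defined from the errors.

The proof is in Section S3.2. For example, let $\mu_z(x)=x^\top\beta_z$, where $\mathbb E\|X\|<\infty$ and $X$ is not concentrated on a hyperplane. Any root-$N$ consistent slopes give $\Delta_N=O_p(N^{1/2})$, which suffices because $a_N=N^{1/\gamma+o(1)}$. By the theory of convex M-estimation (Niemiro, 1992), such slopes are obtained by minimizing, within each arm,
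$$\sum_i(1+\|X_i\|)^{-2}\{1+(Y_i-b_0-X_i^\top b)^2\}^{1/2}.$$
The covariates may have infinite variance, so their largest leverage need not vanish.

## 4 Efficiency

### 4.1 The shortest valid interval

Let $\mathcal Q(x)=\sup_y\mathbb P(y\le S\le y+x)$.

**Theorem 4.1.** Suppose Assumption 1 and Condition 2 hold, and let $J_N$ be any intervals computed from the data, possibly at random. Under the independent pairing,
$$\mathbb P(\tau_N\in J_N)\le\mathbb E\,\mathcal Q(N|J_N|/a_N)+o(1).\tag{4.1}$$
If $\liminf_N\mathbb P(\tau_N\in J_N)\ge1-\alpha$ under that pairing, then under every pairing and for all sufficiently large $x$,
$$\liminf_{N\to\infty}\mathbb E\min\{N|J_N|/a_N,\ x\}\ge\ell.\tag{4.2}$$
In the model of Section 3.3, the same bounds, defined from the errors, hold for intervals that also use the covariates.

The proof is in Section S4.1. By Theorem 3.2, the imputation interval attains equality in (4.2). The bound applies even to procedures that know both marginals, so adapting to the unknown index, scale and skewness costs nothing to first order. Applied to intervals of fixed length, (4.1) shows that no estimator has an error more concentrated than $S$ under all pairings.

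### 4.2 The difference in means

Suppose the pair $(Y(1),Y(0))$ has a fixed law that is regularly varying with index $\gamma\in(0,2)$. That is, its norm has a regularly varying tail of index $-\gamma$, and its direction, given that the norm exceeds $x$, converges in law as $x\to\infty$ to a unit vector $(o_1,o_0)$. Choose $a_N$ so that the norm exceeds $a_N$ with probability $\{1+o(1)\}/N$. Then Condition 2 holds with $c_{z,s}=\mathbb E(so_z)_+^\gamma$.

**Proposition 4.2.** Suppose also that Assumption 1 holds and that $o_1o_0\ge0$ almost surely.

(a) After deterministic centering, $N(\tau_N-\widehat\tau)/a_N$ converges in law to $S+S'$, where $S'$ is a nondegenerate stable variable independent of $S$.

(b) If $N_1=N_0$ and $c_{1,s}=c_{0,s}$ for both signs, then
$$\frac N{a_N}(\tau_N-\widehat\tau)\rightsquigarrow\lambda S,\qquad\lambda=\Big(\frac{\mathbb E|o_1+o_0|^\gamma}{\mathbb E|o_1|^\gamma}\Big)^{1/\gamma}.$$
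The factor $\lambda$ lies between $2$, its value for a constant effect, and $2^{1/\gamma}$, its value for independent potential outcomes.

The proof is in Section S4.2. The sign condition holds for all nonnegative outcomes and for the three kinds of errors simulated by CKW. In their sampling model, the estimator of Lin (2013) differs from $\widehat\tau$ by $O_p(N^{-1/2})$ and suffers the same loss.

The source of the loss is simple. With equal arms, the difference in means counts each observed extreme twice, once for itself and once as a guess for an unobserved extreme. The imputation estimator counts it once and takes its guess from the fitted tail. Table 1 converts the loss into sample size.

**Table 1.** The error ratio $\lambda$ of Proposition 4.2(b) and the asymptotic factor $\lambda^{\gamma/(\gamma-1)}$ by which the difference in means needs more units, when $a_N\propto N^{1/\gamma}$.

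| $\gamma$ | constant effect: $\lambda$ | units | independent: $\lambda$ | units |
|---|---|---|---|---|
| 1.2 | 2 | 64 | 1.78 | 32 |
| 1.5 | 2 | 8 | 1.59 | 4 |
| 1.8 | 2 | 4.76 | 1.47 | 2.38 |

## 5 Limits of the guarantee

Theorem 3.2 has no counterpart for normal outcomes.

**Proposition 5.1.** Suppose Assumption 1 holds with bivariate normal pairs having means $(\eta_1,\eta_0)$, unit variances and correlation $r$. If $|J_N|=O_p(N^{-1/2})$ for all means, then the coverage of $J_N$ cannot converge to $1-\alpha$ for all means and all $r$ in an open interval.

Nor can the coverage at the optimal rate be made conditional on the population.

**Proposition 5.2.** Suppose Assumption 1 and Condition 2 hold with the independent pairing. Let $c_{z,s}>0$ and $\pi_z=\lim N_z/N$. If $|J_N|=O_p(a_N/N)$, then for every $\epsilon>0$,
$$\liminf_{N\to\infty}\mathbb P\big\{\mathbb P(\tau_N\in J_N\mid\Pi_N)\le\pi_z+\epsilon\big\}>0.$$

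The argument hides one extreme unit, in the manner of Bahadur and Savage (1956) and of the counterexamples of CKW. A weaker design-based statement does follow from Theorem 3.1 and Markov's inequality: asymptotically, the randomization coverage of $\widehat I_N$ is at least $1-\alpha/\delta$ for all but a fraction $\delta$ of the populations.

Finally, Condition 1 ties $k$ to the accuracy of the Pareto approximation. Without such a link, validity and efficiency can be approached arbitrarily closely but cannot both be attained.

**Proposition 5.3.** Suppose Assumption 1 holds.

(a) For all $\epsilon,\gamma_0>0$, there is $k_0$ such that, for every fixed $k\ge k_0$,
$$\liminf_N\mathbb P(\tau_N\in\widehat I_N)\ge1-\alpha-\epsilon.$$
This holds for all pairings and all fixed marginals that satisfy Condition 2 with $\gamma\ge\gamma_0$, or that have finite variances not both zero. Under Condition 2 alone, the limits of Theorem 3.2 hold as $N\to\infty$ and then $k\to\infty$.

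(b) Fix $\gamma\in(0,2)$. Let the two potential outcomes be independent with a common law $F$ on $[1,\infty)$, whose upper $1/N$ quantile is $a_N(F)$. Suppose there is a constant $L$ such that $\mathbb P_F\{N|J_N|\le La_N(F)\}\to1$ whenever the tail of $F$ is exactly proportional to $x^{-\gamma}$ from some point on. Then $\liminf_N\mathbb P_F(\tau_N\in J_N)=0$ for some $F$ satisfying Condition 2.

Section S5 contains the proofs of the three propositions.

## 6 Discussion

With Pareto-type tails of index below two, the uncertainty about the sample average effect is, to first order, that of the missing total. Its law is identified and can be estimated, so the pairing affects neither the attainable coverage nor the attainable length.

The results are asymptotic, and no simulations are reported here. The neglected errors have relative order $k^{1/2-1/\gamma}$ for $1<\gamma<2$, so convergence is slow near $\gamma=2$. The guarantees do not hold for every fixed population, and Proposition 5.2 shows that no interval of this order of length can achieve that. A data-driven choice of $k$, the optimal constant at $\gamma=2$, and errors whose scale depends on heavy-tailed covariates are not treated.

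# Supplementary Material

## S1 Conventions and external results

We condition on the assignment, except in Section S5.2. All arguments apply along any subsequence of sample sizes. Intervals converge when their endpoints do.

**(E1)** Let compound Poisson laws have Lévy measures $\nu_N$ such that $\min(x^2,1)\nu_N(dx)$ converges weakly to the finite measure $w\delta_0+\min(x^2,1)\nu(dx)$. Then suitable translates of these laws converge to an infinitely divisible law with normal variance $w$ and Lévy measure $\nu$ (Gnedenko and Kolmogorov, 1954, §19).

**(E2)** Let $X_{N,i}$ be independent within rows and uniformly small in probability. Suppose
$$\sum_i\mathbb P(\pm X_{N,i}>x)\to C_\pm x^{-\gamma}\quad(x>0),\qquad\lim_{\epsilon\downarrow0}\limsup_N\sum_i\mathbb E\min(X_{N,i}^2,\epsilon^2)=0.$$
Then translates of $\sum_iX_{N,i}$ converge to a stable law with tail constants $C_\pm$ (ibid., §25).

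Under Condition 2, $\sum_j\mathbb P(W_j>x)$ is regularly varying, and Karamata's theorem (Feller, 1971, VIII.8–9) gives
$$\limsup_N\frac N{a_N^2}\mathbb E\min\{Y(z)^2,\epsilon^2a_N^2\}=O(\epsilon^{2-\gamma}).\tag{S.1}$$
Together with (E2), this proves (3.1).

**(E3)** Self-decomposable laws are unimodal (Yamazato, 1978). They include the class $\mathcal G$ of convolutions of a possibly degenerate normal law with finitely many stable laws.

**(E4)** Let independent point processes each have at most one point, with probabilities $p_i$. Their superposition is within total variation distance $\sum_ip_i^2$ of the Poisson process with the same mean measure. This is Le Cam's inequality.

**Lemma S1.** Every $G\in\mathcal G$ has a unique shortest closed interval $I(G)$ of mass at least $1-\alpha$. If $G_N\rightsquigarrow G$, any such shortest intervals of $G_N$ converge to $I(G)$, and any medians converge to the median of $G$. If $G$ is nondegenerate, it has a continuous density $f$, and $I(G)=\{f\ge f_*\}$ for some $f_*>0$ and has mass exactly $1-\alpha$.

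*Proof.* Let $G$ be nondegenerate. Its characteristic function $\phi$ is integrable, so $f$ is continuous, and $f$ is unimodal by (E3).

If $G$ has a nondegenerate normal factor or a stable factor of index at least one, then $\phi$ decays exponentially and $f$ is real analytic. Otherwise, after translation, $\phi(t)=\exp(-\sum_lw_lt^{\gamma_l})$ for $t>0$, with $\operatorname{Re}w_l>0$ and $\gamma_l<1$. Up to a constant, $f(x)$ is the real part of $\int_0^\infty e^{-itx}\phi(t)\,dt$. For $\pm x>0$, rotate the contour to $t=ye^{\mp i\eta}$ with $\eta>0$ small. The integrand then decays like $e^{-y|x|\sin\eta}$, so $f$ is analytic on each open half-line.

In both cases, $f$ is not a positive constant on any interval. The sets $\{f\ge c\}$ are therefore intervals whose mass is continuous in $c$. The one of mass $1-\alpha$ is the unique shortest interval, by the Neyman–Pearson lemma. The median is also unique.

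For any $G\in\mathcal G$, every open neighbourhood of $I(G)$ has mass above $1-\alpha$. Hence the shortest intervals of $G_N$ have limiting length at most $|I(G)|$. They are bounded by tightness, and each of their limit points has $G$-mass at least $1-\alpha$ by the portmanteau theorem. Uniqueness gives their convergence. Medians converge because the limiting median is unique. ∎

## S2 Proof of Theorem 3.1

It suffices to show that every subsequence has a further subsequence on which the conclusions hold. We may thus assume that each tail has a fixed type, (P) or (N).

Put $t_j=kN/n_j$ and $u_j=q_j(t_j)$, so that $k\le t_j=O(k)$. Let $Y^\circ(z)$ be $Y(z)$ clipped to $[-u_{z,-},u_{z,+}]$. Let $H$ be the version of $\widehat H$ with these deterministic thresholds, and put
$$v_N^2=N^2\sum_z\operatorname{var}Y^\circ(z)/N_z.$$
A 1-Lipschitz map does not increase variance, so $v_N=O(s_N)$.

**Step 1: scales.** For a (P) tail, let $A_j^2=b_j^2\int_0^{t_j}(t\vee1)^{-2\xi_j}dt$. We claim that
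$$b_j\le A_j=O(s_N)\ \text{ for (P) tails},\qquad k^{1/2}u_j=o(s_N)\ \text{ for all tails}.\tag{S.2}$$
For (N) tails this is immediate.

For a (P) tail, $\overline W_j=\min\{W_j,q_j(1)\}$ is a 1-Lipschitz function of $\overline Y(z)$. With an independent copy $\overline W_j'$,
$$s_N^2\ge N\,\mathbb E(\overline W_j-\overline W_j')_+^2\ge(1-k^2/N)\int_0^{k^{3/2}}\{q_j(t\vee1)-q_j(k^2)\}^2dt.$$
Since $\xi_j\ge1/K$, the difference in braces is at least $b_j(t\vee1)^{-\xi_j}/2$ for large $N$. Thus
$$8s_N^2\ge b_j^2\int_0^{k^{3/2}}(t\vee1)^{-2\xi_j}dt\ge\tfrac12b_j^2k^{1-2\xi_j}\log k.$$
The last step uses $t^{1-2\xi_j}\ge k^{1-2\xi_j}$ on one of $[1,k]$ and $[k,k^{3/2}]$. The first inequality bounds $A_j$. The second gives $ku_j^2=O(s_N^2/\log k)$, which proves (S.2).

Split $\overline Y(z)$ into $Y^\circ(z)$ and its two excesses. We have $N\,\mathbb E(\overline W_j-u_j)_+^2\le\int_0^{t_j}q_j(t\vee1)^2dt$, so Minkowski's inequality gives
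$$s_N\le2v_N+2\sum_{j\text{ of type (P)}}A_j+o(s_N).\tag{S.3}$$

**Step 2: an ideal law for the excesses.** Let $\Xi_j$ be independent Poisson processes of rate $m_j/N$ on $(0,t_j)$, independent of the data. Define
$$R^\circ=\sum_{j\text{ of type (P)}}\sigma_j\sum_{t\in\Xi_j}x_j(t),\qquad x_j(t)=b_j(t^{-\xi_j}-t_j^{-\xi_j}).$$
Let $\nu_N$ be the Lévy measure of $R^\circ/s_N$. By (S.2),
$$\omega_N=\int\min(x^2,1)\,\nu_N(dx)\le\sum_{j\text{ of type (P)}}(1+A_j^2/s_N^2)=O(1).$$
Pass to a subsequence on which $\omega_N\to\omega$, $v_N/s_N\to v$, $b_j/s_N\to\beta_j$ and $\xi_j\to\overline\xi_j$.

Since $b_jt_j^{-\xi_j}=o(s_N)$, the set $\{t:x_j(t)>xs_N\}$ has length tending to $(\beta_j/x)^{1/\overline\xi_j}$ for each $x>0$. So (E1) applies, with a limiting Lévy measure that is a sum of one-sided power laws. Those that are nonzero have index below two, because $\omega<\infty$. Hence, for some constants $d_N$,
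$$(R^\circ-d_N)/s_N\rightsquigarrow G\in\mathcal G.\tag{S.4}$$

If $G$ is degenerate, then $v>0$. Indeed, in that case $\omega=0$, so $\int_0^{t_j}\min(x_j,b_j)^2dt=o(s_N^2)$ because $b_j=O(s_N)$. Also,
$$b_j(t\vee1)^{-\xi_j}\le\min\{x_j(t),b_j\}+b_jt_j^{-\xi_j}.$$
With (S.2), this gives $A_j=o(s_N)$, and then (S.3) gives $v\ge1/2$.

**Step 3: the estimates.** Represent the observed values of $W_j$ as $q_j(NU_i)$ with independent uniform $U_i$, and let $U_{(l)}$ be their increasing order statistics. Then
$$NU_{(k+1)}=t_j\{1+O_p(k^{-1/2})\},\qquad\mathbb P(NU_{(1)}<1/k)\le1/k.$$
Moreover, $\sum_{l\le k}\log(U_{(k+1)}/U_{(l)})$ has the gamma law with shape $k$. Condition 1 therefore gives
$$\begin{aligned}&\widehat u_j=b_jt_j^{-\xi_j}\{1+O_p(k^{-1/2})\},\quad\widehat\xi_j=\xi_j+O_p(k^{-1/2})&&\text{for (P) tails},\\&k^{2\log k}\,\widehat u_j=o_p(s_N)&&\text{for (N) tails}.\end{aligned}\tag{S.5}$$
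In both cases $|\widehat u_j-u_j|=o_p(s_N/k)$, using (S.2).

Only $O_p(k)$ observations exceed $\min(\widehat u_j,u_j)$. The data vectors clipped at the two sets of thresholds thus differ by $o_p(s_N)$ in the $\ell_1$ norm. Both $\widehat H$ and $\widehat v$ are Lipschitz functions of the clipped vector in this norm, with bounded constants.

At the deterministic thresholds, $\sum_{Z_i=z}\{Y_i^\circ(z)-\mathbb EY^\circ(z)\}^2$ has mean $N_z\operatorname{var}Y^\circ(z)$ and variance $O(s_N^2\max_ju_j^2)=o(s_N^4)$. Centering at the sample mean changes this sum by $O_p(s_N^2/N)$. It follows that
$$\widehat H=H+o_p(s_N),\qquad\widehat v/s_N\xrightarrow{p}v.\tag{S.6}$$

**Step 4: the simulated excesses.** Construct $R^*$ from the points $V=t/t_j$ with $t\in\Xi_j$. These form a Poisson process on $(0,1)$ of rate $km_j/n_j=O(k)$. With probability tending to one, there are at most $k^{3/2}$ points and all exceed $k^{-3/2}$.

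On this event, an (N) tail contributes at most $\widehat u_jk^{3/2+(3/2)\log k}$ in absolute value. This is $o_p(s_N)$.

For a (P) tail, $|\widehat\xi_j-\xi_j|\log(1/V)=o_p(1)$ uniformly over the points. By (S.5), its contributions to $R^*$ and $R^\circ$ differ by
$$O_p(k^{-1/2})\,b_jt_j^{-\xi_j}\Sigma_j,\qquad\Sigma_j=\sum_VV^{-\xi_j}\{1+\log(1/V)\}.$$
Outside an event of probability $O(\delta)$, all points exceed $\delta/k$. On that range,
$$V^{-\xi_j}\le V^{-3/4}\max\{1,(k/\delta)^{\xi_j-3/4}\}.$$
Taking expectations over this range shows that $\Sigma_j=O_p(k+k^{\xi_j+1/4})$. Consequently,
$$k^{-1/2}b_jt_j^{-\xi_j}\Sigma_j=O_p(k^{1/2}u_j+k^{-1/4}b_j)=o_p(s_N).\tag{S.7}$$
Thus $R^*-R^\circ=o_p(s_N)$. Since $R^\circ$ is independent of the data, the conditional law of $(R^*-d_N)/s_N$ converges weakly to $G$ in probability.

**Step 5: the actual error.** Write $T^{\rm mis}-H=B+R$, where $B=\sum_iB_i$ and $R=\sum_iR_i$. Here
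$$R_i=(1-2Z_i)\{Y_i(1-Z_i)-Y_i^\circ(1-Z_i)\}.$$
With $\dot Y_i(z)=Y_i^\circ(z)-\mathbb EY^\circ(z)$, the other terms are
$$B_i=\begin{cases}\dot Y_i(1)+(N_1/N_0)\dot Y_i(0),&Z_i=0,\\-(N_0/N_1)\dot Y_i(1)-\dot Y_i(0),&Z_i=1.\end{cases}$$
The $B_i$ are independent, centered and bounded by $O(\max_ju_j)=o(s_N)$. A direct calculation gives
$$\operatorname{var}B=v_N^2-N\operatorname{var}\{Y^\circ(1)-Y^\circ(0)\}\le v_N^2.$$
By Lindeberg's theorem, along a further subsequence $B/s_N\rightsquigarrow\mathcal N(0,\theta_0^2v^2)$ for some $\theta_0\in[0,1]$.

Write each missing outcome as the quantile transform of a uniform variable $U$. Give its upper tail the point $N(1-U)$, or its lower tail the point $NU$, if that number is below $t_j$. Let $E_i$ be the event that unit $i$ produces a point. Then $\mathbb P(E_i)=O(k/N)$, we have $R_i=0$ off $E_i$, and
$$R=\sum_j\sigma_j\sum_{\text{points }t\text{ of tail }j}\{q_j(t)-u_j\}.$$
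By (E4), the four point sets are jointly within $O(k^2/N)$ of $(\Xi_j)$ in total variation. To find the limit law of $R$, we may replace them by $(\Xi_j)$.

With probability tending to one, no point lies below $1/k$. An (N) tail then contributes $O_p\{kq_j(1/k)\}=o_p(s_N)$. For a (P) tail,
$$|q_j(t)-u_j-x_j(t)|=O(k^{-1/2})\,b_jt^{-\xi_j},$$
and these errors sum to $o_p(s_N)$ by (S.7). Hence $(R-d_N)/s_N\rightsquigarrow G$.

It remains to decouple $B$ from $R$. Let $B_i'=B_i$ off $E_i$. On $E_i$, let $B_i'$ be a fresh draw from the law of $B_i$ given $E_i^c$. Then $B'=\sum_iB_i'$ is independent of $R$, and
$$\operatorname{var}(B-B')\le\sum_i\mathbb E(B_i-B_i')^2=O(k\max_ju_j^2)=o(s_N^2).$$
So $B=B'-\mathbb EB'+o_p(s_N)$, whatever the pairing. With $G_\theta=G*\mathcal N(0,\theta^2v^2)$ and (S.6), we obtain
$$(T^{\rm mis}-\widehat H-d_N)/s_N\rightsquigarrow G_{\theta_0}.\tag{S.8}$$

**Step 6: conclusion.** By Step 4 and (S.6), the conditional law of $(R^*+\theta\widehat vg-d_N)/s_N$ converges to $G_\theta$ in probability, uniformly in $\theta$ in the bounded Lipschitz metric. Apply Lemma S1 along almost surely convergent subsequences and along sequences $\theta_N\to\theta$. It shows that
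$$(N\widehat I_N-T^{\rm obs}-\widehat H-d_N)/s_N$$
converges in probability to the convex hull of $\bigcup_\theta I(G_\theta)$, which is a nonrandom interval.

If $G_{\theta_0}$ is nondegenerate, it is continuous and gives this hull mass at least $1-\alpha$. The coverage bound then follows from (S.8) and Slutsky's lemma. If $G_{\theta_0}$ is degenerate, so is $G$, and $v>0$ by Step 2. The limiting point is then interior to $I(G_1)$, so the coverage tends to one.

If all tails satisfy (N), take $R^\circ=d_N=0$. Then $v>0$, and the limiting hull has endpoints $\pm\Phi^{-1}(1-\alpha/2)v$. With probability tending to one, clipping changes the data by at most $k\sum_jq_j(1/k)=o(s_N)$ in $\ell_1$. Therefore
$$T^{\rm obs}+\widehat H=N\widehat\tau+o_p(s_N),\qquad\widehat v=N\widehat V^{1/2}+o_p(s_N),$$
which proves the last assertion. ∎

## S3 Proofs for Sections 3.2 and 3.3

### S3.1 Proof of Theorem 3.2

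Inverting the monotone functions in Condition 2 gives, locally uniformly in $t>0$,
$$q_j(t)/a_N\to(c_j/t)^{1/\gamma}.\tag{S.9}$$
The variance argument of Step 1 gives $s_N^2\ge(1-2/N)\{q_j(1)-q_j(2)\}^2$. Taking $j$ with $c_j>0$ shows that $a_N=O(s_N)$.

Since $t_j\to\infty$, (S.9) gives $u_j=o(a_N)$, and then (S.1) gives $v_N=o(a_N)$. Along any subsequence chosen in Section S2, we thus have $v=0$, and $G$ is nondegenerate.

Also, $\operatorname{var}H\le v_N^2$, so $\widehat H=\mathbb EH+o_p(s_N)$. Put $e_N'=\mathbb EH+d_N$. By (S.8), $(T^{\rm mis}-e_N')/s_N\rightsquigarrow G$. By Step 4, the conditional law of $(\widehat H+R^*+\theta\widehat vg-e_N')/s_N$ has the same limit.

Compare this with (3.1). By the convergence of types theorem, the conditional law of
$$(\widehat H+R^*+\theta\widehat vg-e_N)/a_N$$
converges in probability to the law of $S$, uniformly in $\theta$. Lemma S1 now shows that $(N\widehat I_N-T^{\rm obs}-e_N)/a_N$ converges in probability to the shortest interval of $S$. It also gives $(N\widehat\tau^{\,\rm imp}-T^{\rm obs}-e_N)/a_N\to0$ in probability. These limits are nonrandom, so (3.1) and Slutsky's lemma prove the three claims. ∎

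### S3.2 Proof of Corollary 3.3

Compare the computation on the residuals with the computation on the true errors. The added regression term changes by at most $\Delta_N/N$. The total $T^{\rm obs}$ and each order statistic change by at most $\Delta_N$.

The clipped vector is the data vector minus four signed vectors of excesses, each with at most $k$ nonzero entries. It therefore changes by $O(k\Delta_N)=o_p(a_N)$ in $\ell_1$, which preserves (S.6).

Since $k^{2\log k}=N^{o(1)}$, the (N) part of (S.5) is preserved. Along a subsequence, each (P) tail falls under one of two cases.

- If $u_j\le a_NN^{-\delta/2}$, then $q_j(1/k)\le k^{O(1)}u_j$. The tail also satisfies (N) and can be treated as such.
- If $u_j>a_NN^{-\delta/2}$, then $\Delta_N/u_j=O_p(N^{-\delta/2})$. The logarithms of the top $k+1$ order statistics change by this order, which preserves the (P) part of (S.5).

The preceding proofs use the estimates only through (S.5), (S.6) and the cap on $\widehat\xi_j$. ∎

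## S4 Proofs for Section 4

### S4.1 Proof of Theorem 4.1

The interval covers when $T^{\rm mis}\in NJ_N-T^{\rm obs}$. Under the independent pairing, this set is independent of $T^{\rm mis}$. The limit in (3.1) is continuous, so that convergence is uniform over intervals. This proves (4.1).

Let $f$ be the density of $S$, and let $f_*$ be as in Lemma S1. For every interval $J$,
$$\int_J(f-f_*)\le\int(f-f_*)_+=1-\alpha-f_*\ell.$$
Together with $\mathcal Q\le1$, this gives, for $x\ge\ell+\alpha/f_*$ and all $y\in[0,\infty]$,
$$\mathcal Q(y)\le1-\alpha+f_*\{\min(y,x)-\ell\}.$$
Substitution in (4.1) proves (4.2) under the independent pairing. By Proposition 2.1, the law of $|J_N|$ is the same under every pairing.

With covariates, pair the errors independently. Then $T^{\rm mis}$ is a function of the covariates and the assignment plus the total of the missing errors. That total is independent of the data, so the same argument applies. ∎

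### S4.2 Proof of Proposition 4.2

We have
$$N(\tau_N-\widehat\tau)=\sum_{Z_i=0}\Big\{Y_i(1)+\frac{N_1}{N_0}Y_i(0)\Big\}-\sum_{Z_i=1}\Big\{Y_i(0)+\frac{N_0}{N_1}Y_i(1)\Big\}.$$
By joint regular variation, (S.1) and (E2), this sum, centered and divided by $a_N$, has a stable limit with tail constants
$$D_\pm=(1-\pi)\,\mathbb E\Big(o_1+\frac\pi{1-\pi}o_0\Big)_\pm^\gamma+\pi\,\mathbb E\Big(o_0+\frac{1-\pi}\pi o_1\Big)_\mp^\gamma,$$
where $x_\pm=\max(\pm x,0)$. Since $o_1o_0\ge0$, we have $D_\pm\ge C_\pm$. Since $(o_1,o_0)\ne0$, we also have $D_++D_->C_++C_-$. Part (a) follows by giving $S'$ the tail constants $D_\pm-C_\pm$.

In part (b), the displayed sum is symmetric and needs no centering. The constants are $C_\pm=\mathbb E|o_1|^\gamma/2$ and $D_\pm=\mathbb E|o_1+o_0|^\gamma/2$, which gives $\lambda$. Here $|o_1+o_0|=|o_1|+|o_0|$ and $\mathbb E|o_1|^\gamma=\mathbb E|o_0|^\gamma$. For $\gamma\ge1$ and $x,y\ge0$,
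$$x^\gamma+y^\gamma\le(x+y)^\gamma\le2^{\gamma-1}(x^\gamma+y^\gamma),$$
and both inequalities reverse for $\gamma\le1$. Equality holds in the first on the coordinate axes, the case of independence. It holds in the second on the diagonal, the case of a constant effect. ∎

## S5 Proofs for Section 5

### S5.1 Proof of Proposition 5.1

Suppose such intervals exist. Draw $\eta_1$ and $\eta_0$ independently from $\mathcal N(0,1)$. By dominated convergence and Fatou's lemma, the coverage under this mixture still tends to $1-\alpha$, and $N^{1/2}|J_N|$ is still tight.

Let $D_N=N^{1/2}(\tau_N-\widehat\tau)$. The vector formed by $D_N$ and the two arm means is normal and independent of the within-arm residuals. Its covariance matrix tends to $\operatorname{diag}\{\kappa(r)^2,1,1\}$, where
$$\kappa(r)^2=\frac{1-\pi}\pi+\frac\pi{1-\pi}+2r>0\qquad(r>-1).$$
Hence $D_N$ is asymptotically independent of the data in total variation. The coverage is therefore $\int\psi_N\,\varphi_{\kappa(r)}+o(1)$, where $\varphi_\kappa$ is the $\mathcal N(0,\kappa^2)$ density and
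$$\psi_N(x)=\mathbb P\{x\in N^{1/2}(J_N-\widehat\tau)\}$$
does not depend on $r$.

Let $\psi$ be a weak-star limit point of $\psi_N$ in $L^\infty$. The function $\kappa\mapsto\int\psi\varphi_\kappa$ is real analytic on $(0,\infty)$. It equals $1-\alpha$ on an interval, and hence everywhere. But
$$\int\psi_N\varphi_\kappa\le\mathbb E\min(1,N^{1/2}|J_N|/\kappa),$$
so tightness forces this function to vanish as $\kappa\to\infty$. This is a contradiction. ∎

### S5.2 Proof of Proposition 5.2

Let $j=(z,s)$, and let $E$ be the event that exactly one unit has $W_j>xa_N$. For each fixed $x$, $\mathbb P(E)$ has a positive limit. Let $E'\subset E$ be the event that this unit is not in arm $z$.

Given $E'$, the large value is independent of the data and of the rest of $N\tau_N$. Divided by $a_N$, it converges to a Pareto law on $(x,\infty)$, whose density is at most $\gamma/x$. Also given $E'$, the data have their original law conditioned on there being no such value in arm $z$. For large $x$ and $N$, that conditioning event has probability at least $1/2$. Thus, for every $L$,
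$$\limsup_N\mathbb P(\tau_N\in J_N\mid E')\le2\limsup_N\mathbb P(N|J_N|>La_N)+\gamma L/x.$$
Choose $L$ and then $x$ so that the right side is at most $\epsilon/2$.

By Markov's inequality, $\mathbb P(\{\tau_N\in J_N\}\cap E'\mid\Pi_N)\le3\epsilon/4$ with probability at least $1/3-o(1)$ given $E$. For these populations, the randomization coverage is at most $N_z/N+3\epsilon/4$. ∎

### S5.3 Proof of Proposition 5.3

**(a)** Fix $k$ and the marginals. Under Condition 2, (S.9) shows that a tail with $c_j>0$ satisfies (P) for large $N$, with $\xi_j=1/\gamma$. A tail with $c_j=0$ has $q_j(1/k)=o(s_N)$. With finite variances, $q_j(1/k)=o(N^{1/2})=o(s_N)$ for every tail.

Thus, beyond a sample size depending on $k$ and the marginals, the inequalities of Condition 1 hold with $K=\max(2,1/\gamma_0)$ and $\delta_N=1/k$, and $k^2/N\le1/k$. In particular, Condition 1 holds if $k$ diverges slowly enough.

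If the first claim failed, we could choose $k_r\to\infty$, laws, and sample sizes beyond the corresponding thresholds at which the coverage is below $1-\alpha-\epsilon$. This contradicts Theorem 3.1. The same diagonal argument with fixed marginals and Theorem 3.2 proves the second claim.

**(b)** We build $F$ through the hazard rate of $\log Y$, starting from the constant rate $\gamma$. Let $r$ run through the large integers. Suppose $F_{r-1}$ has hazard rate $\gamma$ beyond a point $y_{r-1}$.

Put $T=r^{r\gamma}$, and let $x_N$ be the upper $T/N$ quantile of $F_{r-1}$. For large $N$, $\log x_N>y_{r-1}$. Obtain $F_{r,N}$ by changing the hazard rate beyond $\log x_N$ to $\gamma_r=\gamma r/(r+1)$. Then
$$a_N':=a_N(F_{r,N})=x_NT^{1/\gamma_r}=r\,a_N(F_{r-1}).$$

The log likelihood ratio of the data for $F_{r,N}$ against $F_{r-1}$ is a sum of a $\operatorname{Binomial}(N,T/N)$ number of independent terms whose law does not depend on $N$. It is tight under $F_{r,N}$, so that sequence is contiguous to $F_{r-1}$. Hence $N|J_N|\le La_N'/r$ with probability tending to one under $F_{r,N}$.

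Let $t=\log r$, so that $1\le t\le T$. With probability at least $1-e^{-tN_0/N}$, some missing outcome $Y_i(1)$ exceeds $a_N't^{-1/\gamma_r}$. Condition on which of them do, and on every potential outcome except the first such value. That value has density at most $\gamma t^{2/\gamma}/a_N'$. The coverage under $F_{r,N}$ is therefore at most $\epsilon_r+o(1)$ as $N\to\infty$, where
$$\epsilon_r=e^{-(1-\pi)t}+\gamma Lt^{2/\gamma}/r\to0\qquad(r\to\infty).$$

Choose $N=N(r)>N(r-1)$ at which this coverage is at most $2\epsilon_r$. Then choose $y_r>\max(r,\log x_N)$ so that $F_{r,N}$ gives $\{\log Y>y_r\}$ probability at most $1/(rN)$. Let $F_r$ have the hazard rate of $F_{r,N}$ up to $y_r$ and the rate $\gamma$ afterwards.

The hazard rate of the limiting law $F$ tends to $\gamma$, so $F$ satisfies Condition 2. It agrees with $F_{r,N(r)}$ up to $e^{y_r}$. The laws of the $2N(r)$ potential outcomes under the two therefore differ by at most $2/r$ in total variation. The coverage under $F$ at $N(r)$ is at most $2\epsilon_r+2/r$, which tends to zero. ∎
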